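\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\title{Cuspidal edges and the strong monodromy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ac}{ac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Igusa's monodromy conjecture says that the poles of the $p$-adic zeta
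functions of a polynomial give monodromy eigenvalues. Its strong form says
that their real parts are roots of the Bernstein--Sato polynomial. It is
classical that the strong form implies the weak one. We prove a converse, in
any dimension, for two classes of non-resonant poles. From such a pole which is
not a root we construct a polynomial, in more variables, with a pole which gives
no eigenvalue at any point.

The main tool is a variety with a cuspidal edge. The edge is invisible in
cohomology, but it changes the $p$-adic volume.
\end{abstract}

\maketitle

\section*{Introduction}

Artal and Veys showed in~\cite{av}, extending work of Abhyankar and Artal, that
the dicritical components of a rational function can be prescribed in any
dimension. Their tool, the hypercurvettes, was created in~\cite{vy:07} for
another purpose, namely to realize monodromy eigenvalues by poles of zeta
functions. Behind that work lies the opposite and much harder question, due to
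Igusa. Let $f$ be a polynomial over a number field, and let $s_0$ be the real
part of a pole of one of its $p$-adic zeta functions. One expects for almost
all primes that
\begin{enumerate}
\item[(M)] $\exp(2\pi i s_0)$ is a monodromy eigenvalue of $f$ at some point
of $f^{-1}(0)$;
\item[(S)] $s_0$ is a root of the Bernstein--Sato polynomial $b_f$.
\end{enumerate}
These are the \emph{monodromy conjecture} and the \emph{strong monodromy
conjecture}, see~\cite{de:91}. By the theorem of Malgrange and Kashiwara, (S)
implies (M).

Loeser proved (S) for reduced plane curves~\cite{lo:88} and, under a
non-resonance condition, for Newton non-degenerate polynomials~\cite{lo:90}.
Recently it was obtained for hyperplane arrangements~\cite{dy,wu}, for poles of
order at least $n-1$ in $n$ variables~\cite{es}, and for some classes of
homogeneous polynomials~\cite{bv,sa:26}. Budur, Shi and Zuo~\cite{bsz}
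produce roots from the divisors of the log canonical modification. Other
results, such as~\cite{aclm,lps}, concern only the eigenvalue statement.

The two conjectures ask for different things. For (M), a piece of the
cohomology of a Milnor fiber has to be nonzero, and this is a question about
Euler characteristics. The usual way to (S) is to show that one particular
class, that of the volume form, is nonzero. We know of no previous result
deducing the second kind of statement from the first one.

\smallskip
The main result of the paper is such a deduction. For an embedded resolution
of $f$, we denote by $(N_i,\nu_i)$ the numerical data of the components $E_i$
of the total transform of $f^{-1}(0)$.

\begin{thm0}\label{thm:main}
Assume that {\rm(M)} holds for all polynomials over number fields. Let $f$ be
such a polynomial, and let $s_0\in\mathbb{Q}$ satisfy one of the following
conditions.
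\begin{enumerate}[label=\rm(\alph{enumi})]
\item\label{main:a} The polynomial $f$ is weighted homogeneous of degree $d$
for positive weights $w_1,\dots,w_n$, we have $s_0=-\sum w_i/d$, and
$\exp(2\pi i s_0)$ is not a monodromy eigenvalue of $f$ outside the origin.
\item\label{main:b} In some embedded resolution, each $E_i$ with
$\nu_i+s_0N_i=0$ is contracted to a point, the other components $E_j$ which meet
it satisfy $\nu_j+s_0N_j\notin\mathbb{Z}$, and the union of these
$E_i\cap E_j$ supports an effective ample divisor of $E_i$.
\end{enumerate}
If $s_0$ is the real part of a pole for infinitely many primes, then
$b_f(s_0)=0$.
\end{thm0}

No other condition is imposed on the singularities of $f$, nor on the
logarithmic Kodaira dimension of the divisors involved. Let us be clear about
the limits of the statement. We prove neither (M) nor (S). We use (M) in more
variables than those of $f$. Finally, we do not treat resonant poles, and
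Example~\ref{ex:resonant} shows that our method needs a non-resonance
condition.

\smallskip
The core of the paper is an unconditional construction. If $s_0$ is not a root,
the volume form of an affine variety $F$ attached to $s_0$ is exact. We
multiply $F$ by $\Gm$, with a form having a pole at $t=1$. The factor $\Gm$
removes the relevant eigenvalue, while the pole of the form keeps the $p$-adic
residue alive. For both effects to occur together, the divisor $t=1$ must stay
in the variety, so we turn it into a cuspidal edge. The volume form survives
this operation if the direction of the cusps is tilted by a vector field of
divergence one, and exactness provides such a field. It remains to choose a
model whose dicritical divisors do not bring the eigenvalue back, and to pass
to a smooth ambient space.

Several ingredients are borrowed. Poles without eigenvalues on singular
surfaces go back to Rodrigues~\cite{ro}, see also~\cite{nv}. Dualizing sheaves
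along cuspidal edges appear in~\cite{re}. The passage from an ideal to the
function $\sum y_ig_i$ is used in~\cite{mu}, and the passage from periods to
roots is due to Malgrange~\cite{ma}.

\smallskip
In \S\ref{sec:settings} we fix the form of the conjecture and recall the
results that we use. In \S\ref{sec:cones} we introduce non-resonant cones, which
cover both cases of Theorem~\ref{thm:main}. The variety with a cuspidal edge
and its equations are constructed in \S\ref{sec:edge}. In \S\ref{sec:poles} we
state the main construction, Theorem~\ref{thm:W}, and deduce
Theorem~\ref{thm:main} from it. The proof of Theorem~\ref{thm:W} occupies
\S\ref{sec:proof}.

\section{Settings}\label{sec:settings}

Let $\kk\subset\mathbb{C}$ be a number field. The letter $K$ stands for a
completion of $\kk$ at a finite place, with valuation ring $\OO_K$, uniformizer
$\varpi$ and residue field of cardinality~$q$. We fix an additive character
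$\Psi$ of $K$ with conductor $\OO_K$. For $f\in\kk[z_1,\dots,z_n]$, a locally
constant function $\Phi$ with compact support, and a character $\chi$ of
$\OO_K^*$, we put
\[
Z_\Phi(s,\chi)=\int_{K^n}\Phi\cdot\chi(\ac f)\,|f|^s\,|dz|.
\]
We use the conjecture in the following form.
\begin{enumerate}
\item[(M)] Let $X\subset\mathbb{A}^n_\kk$ be open. For almost all $K$, if $\Phi$
is supported in $X(K)$ and $s$ is a pole of $Z_\Phi(s,\chi)$, then
$\exp(2\pi i\operatorname{Re}s)$ is a monodromy eigenvalue of $f$ at a complex
point of $X\cap f^{-1}(0)$.
\end{enumerate}

A \emph{finite function} on $K^*$ is a linear combination of functions
$\chi(u)|u|^\sigma(\ord u)^m$, where $\chi$ is a unitary character of $K^*$,
$\sigma\in\mathbb{R}$ and $m\in\mathbb{Z}_{\geq0}$. The numbers $\sigma$ which
occur are its \emph{exponents}. We recall two results of Igusa,
see~\cite{ig} and~\cite[\S1]{de:91}.

\begin{prop}\label{igusa}
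\mbox{}
\begin{enumerate}[label=\rm(\arabic{enumi})]
\item Let $D_\Phi(u)=\int_{f=u}\Phi\,|dz/df|$. For small $u$, the function
$|u|D_\Phi(u)$ is finite. Its exponents are the opposites of the real parts of
the poles of the $Z_\Phi(s,\chi)$, and they are among the $\nu_i/N_i$.
\item\label{igusa2} If $f$ has no nonzero critical value, then
$\int\Phi\cdot\Psi(uf)\,|dz|$ is finite for large $u$. Each of its exponents is
the real part of a pole of some $Z_\Phi(s,\chi)$.
\end{enumerate}
\end{prop}

The \emph{virtual multiplicity} of an eigenvalue at a point is the alternating
sum of its multiplicities in the cohomology groups of the Milnor fiber. We
write $\psi$ and $\varphi$ for nearby and vanishing cycles.

\begin{prop}[{\cite[Lemma~4.6]{de:93}}]\label{denef}
A monodromy eigenvalue of a polynomial $W$ at some point has nonzero virtual
multiplicity at some, possibly different, point of $W^{-1}(0)$.
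\end{prop}

The next result is the eigenvalue realization of the formula of Guibert, Loeser
and Merle for Iomdin series. That formula extends~\cite{sa:91} to critical loci
of any dimension.

\begin{prop}[{\cite[Theorem~5.7]{glm}}]\label{glm}
Let $G,\tau$ be regular functions on a smooth variety. For $k\gg0$ the following
holds at every point $x$ with $G(x)=\tau(x)=0$. Let $(\mu,\eta)$ run over the
joint eigenvalues of the monodromies of $G$ and $\tau$ on
$(\psi_\tau\varphi_G\mathbb{C})_x$, with their virtual multiplicities. The
virtual sets of eigenvalues of $G+\tau^k$ and $G$ at $x$ differ, up to sign, by
the sum over these pairs of the solutions of $\zeta^k=\mu^k\eta$.
\end{prop}

All our arguments are unaffected by inverting $\mu$ or $\eta$, so orientation
conventions will play no role.

\section{Non-resonant cones}\label{sec:cones}

\begin{dfn}
A \emph{cone} over $\kk$ is a triple $(Y,f,\omega)$ as follows.
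\begin{enumerate}[label=(\arabic{enumi})]
\item $Y\subset\mathbb{A}^n$ is a closed subvariety, invariant under an action
of $\Gm$ with positive weights $w_1,\dots,w_n$, and $f$ is a function on $Y$ of
weight $d>0$.
\item $Y^*:=Y\setminus f^{-1}(0)$ is smooth, with stably free cotangent module.
\item $\omega$ is a nowhere vanishing top form on $Y^*$, of weight $\nu$.
\end{enumerate}
We put $F:=f^{-1}(1)$ and $\lambda:=\exp(2\pi i\nu/d)$. The cone is
\emph{exact} if $\omega/df$ is an exact form on $F$.
\end{dfn}

For a test function $\Phi$ on $Y(K)$, let
$D_\Phi(u)=\int_{f=u}\Phi\,|\omega/df|$. Igusa's argument, applied to a
resolution of $Y$, shows that $|u|D_\Phi(u)$ is finite for small $u$. Its
exponents belong to a finite set $\mathcal{E}\subset\mathbb{Q}$ which depends
neither on $K$ nor on $\Phi$.

\begin{dfn}
The cone is \emph{non-resonant} if
\begin{enumerate}[label=(N\arabic{enumi})]
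\item\label{N1} $\lambda$ is not a monodromy eigenvalue of $f$ at any point of
$f^{-1}(0)\setminus\{0\}$;
\item\label{N2} for almost all $K$, the number $\nu/d$ is not an exponent of
$|u|D_\Phi(u)$ when $\Phi(0)=0$.
\end{enumerate}
\end{dfn}

\begin{lemma}\label{lem:pv}
For a non-resonant cone and almost all $K$, there is a function $c_K$ on
$K^*/(K^*)^d$ such that the part of $|u|D_\Phi(u)$ with exponent $\nu/d$ is
$\Phi(0)\,c_K(u)\,|u|^{\nu/d}$.
\end{lemma}

\begin{proof}
By~\ref{N2}, this part depends only on $\Phi(0)$. For $a\in K^*$ let
$\Phi_a(z)=\Phi(a^{-1}\cdot z)$. Then
\begin{equation}\label{eq:scaling}
D_{\Phi_a}(a^du)=|a|^{\nu-d}D_\Phi(u).
\end{equation}
Since $\Phi_a(0)=\Phi(0)$, we get $c_K(a^du)=c_K(u)$.
\end{proof}

We call $c_K$ the \emph{principal value} of the cone.

\begin{example}\label{ex:a}
Let $f$ be as in Theorem~\ref{thm:main}\ref{main:a}. Then
$(\mathbb{A}^n,f,dz)$ is a cone with $\nu/d=-s_0$ which satisfies~\ref{N1}.
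Condition~\ref{N2} follows from (M) for $f$ on $\mathbb{A}^n\setminus\{0\}$.
\end{example}

\begin{example}\label{ex:b}
Let $E=E_i$ be as in Theorem~\ref{thm:main}\ref{main:b}, with numerical data
$(d,\nu)$. We work over the field of constants of $E$. Let $E^\circ$ be the
complement in $E$ of the other components, and let $H$ be an effective ample
divisor supported on $E\setminus E^\circ$. For $m\gg0$ the line bundle
$\mathcal{L}=\OO_E(-E)\otimes\OO_E(mH)$ is ample. We take
\[
Y=\Spec\bigoplus_{j\geq0}H^0(E,\mathcal{L}^j).
\]
The leading terms of $f$ and $dz$ along $E$ give a function on $Y$, still denoted
by $f$, and a form $\omega$. Their weights are $d$ and $\nu$, and $Y^*$ is the
normal bundle of $E^\circ$ without its zero section.

The cotangent module of $Y^*$ is stably free. Indeed, the deformation to the
normal bundle gives a smooth variety $\mathcal{X}$ in which $Y^*$ is a principal
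divisor, with complement $(\mathbb{A}^n\setminus f^{-1}(0))\times\Gm$. The class
of $\Omega^1_{\mathcal{X}}$ in $K_0$, minus its rank, therefore comes from
$Y^*$. Its restriction to $Y^*$ vanishes, because the normal bundle is trivial.

On the smooth variety $Y\setminus\{0\}$ the divisor of $f$ has normal crossings.
Its numerical data are $(N_j+dmh_j,\nu_j+\nu mh_j)$, where the $h_j$ are the
coefficients of $H$. As $\nu_j-N_j\nu/d\notin\mathbb{Z}$, both~\ref{N1}
and~\ref{N2} hold.

The contribution of $E$ to the residue of the original $Z_\Phi(s,\chi)$, at a
point with real part $s_0$, is a multiple of a principal value integral over
$E(K)$, see~\cite[\S2]{de:91} and~\cite{dj}. This integral depends only on the
leading terms of $f$ and $dz$. The same integral gives the residue for the cone.
Hence the contribution of $E$ vanishes if $c_K=0$.
\end{example}

The following is Malgrange's argument~\cite{ma}, see also~\cite{lo:90}.

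\begin{lemma}\label{lem:root}
In Examples~{\rm\ref{ex:a}} and~{\rm\ref{ex:b}}, if $b_f(s_0)\neq0$, then the
cone is exact.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is a compact cycle in $F$ with $\int_\gamma\omega/df\neq0$.
We move it to cycles $\gamma_\varepsilon\subset f^{-1}(\varepsilon^d)\subset
\mathbb{C}^n$, using the action of $\Gm$ in the first example and the deformation
to the normal bundle in the second one. For every polynomial $g$, the function
$\varepsilon^{d-\nu}\int_{\gamma_\varepsilon}g\,dz/df$ is holomorphic at
$\varepsilon=0$. It is nonzero there if $g=1$.

Let $I_g(s)$ be the integral of $gf^s\,dz$ over the union of the
$\gamma_\varepsilon$, $0<\varepsilon\leq\varepsilon_0$. Then $I_g$ is holomorphic
for $\operatorname{Re}s>s_0$, and $I_1$ has a pole at $s_0$. The equation
$b_f(s)f^s=P(s)f^{s+1}$ and Stokes' formula show that
$b_f(s)I_1(s)-I_{P(s)^*1}(s+1)$ is entire. Thus $b_f(s_0)=0$.
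\end{proof}

\section{Construction of a cuspidal edge}\label{sec:edge}

In this section $(Y,f,\omega)$ is an exact cone. By Grothendieck's comparison
theorem, $\omega/df$ has an algebraic primitive on $F$, defined over $\kk$. It is
the contraction of $\omega/df$ with a vector field $\xi$. After averaging over
$\mu_d$, this field extends to a derivation of weight~$0$ of $\OO(Y^*)$ with
\begin{equation}\label{eq:xi}
\xi(f)=0,\qquad \operatorname{Lie}_\xi(\omega/df)=\omega/df .
\end{equation}
There is an integer $m_0\geq1$ such that $f^{jm_0}\xi^j(z_i)$ is given by a
polynomial of weight $w_i+jdm_0$, for all $i$ and $j$.

\begin{notation}\label{constants}
We choose the following positive integers, in this order.
\begin{enumerate}[label=(\arabic{enumi})]
\item A common multiple $N$ of $d$, of the $w_i$, and of the orders of all
monodromy eigenvalues of $f$ on $Y$.
\item An odd prime $P=2e+1$ which does not divide $N$.
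\item A prime $\ell>P$ with $\ell\equiv1\bmod N$. We put
\[
x_-:=-\frac{\ell+1}{2e\ell+1},\qquad x_+:=\frac{\ell-1}{2e\ell+1}.
\]
\item A multiple $M\geq4edm_0$ of $2eN$, prime to $\ell$, such that
\begin{equation}\label{eq:epsilon}
\epsilon(\sigma,x):=\Bigl(\sigma-\frac{\nu}{d}\Bigr)
\Bigl(1-\frac{de|x|}{M}\Bigr)+\frac{x}{\ell}+e|x|
\end{equation}
is nonzero for $\sigma\in\mathcal{E}$ and $x=x_\pm$. Since $x/\ell+e|x|>0$,
this excludes only finitely many values of $M$.
\item A multiple $c>1+4e(m_0+1)$ of $N$. We put $h:=dc+1$.
\end{enumerate}
\end{notation}

Consider the smooth variety
\[
U:=\{(z,v,\tau)\in Y\times\Gm^2\mid f(z)=\tau^h\}=\Spec A,
\qquad t:=v^\ell/\tau .
\]
It is smooth over the torus with coordinates $(t,\tau)$, with relative volume
form $\theta:=v\,\omega/df$. We extend $\xi$ to $A$ by $\xi(v)=\xi(\tau)=0$.
In $R:=\kk[t^{\pm1}]$ we take
\[
a:=\frac{(t-1)^2}{t},\qquad Q:=a^e,\qquad b:=(t-t^{-1})Q .
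\]
The subring $R':=\kk[a,b]=\kk[a]+QR$ is the ring of the plane curve
\[
B:\quad\Delta(a,b):=b^2-a^P(a+4)=0 .
\]
The normalization $\Gm\to B$ is bijective. The only singular point of $B$ is a
cusp at $t=1$, and $da/b=dt/(tQ)$.

Let $A_0:=A/(t-1)$. In $R/QR$ the element $t-1$ is nilpotent, so $\log t$ and
$t^{1/\ell}$ make sense. We define an isomorphism of $(R/QR)[\tau^{\pm1}]$-algebras
\[
\iota:A_0\otimes R/QR\longrightarrow A/QA,\qquad
v\mapsto vt^{-1/\ell},\qquad
z_i\mapsto\exp\Bigl(\frac{\log t}{\ell}\,\xi\Bigr)z_i .
\]
By~\eqref{eq:xi}, it multiplies $\omega/df$ by $t^{1/\ell}$, and hence it
\emph{preserves} $\theta$. This is the only place where exactness is used. Let
$A'\subset A$ be the preimage of $\iota(A_0\otimes R'/QR)$, and let $U':=\Spec A'$.

\begin{lemma}\label{lem:pinch}
The map $U\to U'$ is finite and bijective, and it is an isomorphism outside
$t=1$. The variety $U'$ is smooth over $B\times\Gm$. Its relative cotangent
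module is stably free, and $\theta$ descends to a generator of its determinant.
\end{lemma}

\begin{proof}
The ring $R'$ is the fiber product of $R$ and $R'/QR$ over $R/QR$. The algebra
$A'$ is obtained by patching flat algebras along this square, tensored with
$\kk[\tau^{\pm1}]$. Flat modules, and projective modules of finite type, descend
along such a square~\cite[Th\'eor\`eme~2.2]{fe}. So $A'$ is flat over
$R'[\tau^{\pm1}]$ and $A'\otimes_{R'}R=A$. It is of finite type by the Artin--Tate
lemma, and its fibers are smooth. This gives the first two assertions. The form
$\theta$ descends because $\iota$ preserves it.

Choose a basis of $\Omega^1_{Y^*/\Gm}\oplus\OO^m$, for some $m\geq1$, with
determinant $\omega/df$. Multiply its first vector by $v$. We get bases over $A$
and over $A_0$ with determinant $\theta$. The matrix of $\iota$ in these bases
has determinant $1$, and it is the identity modulo the nilpotent element $t-1$.
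It is thus a product of elementary matrices, and it lifts to an invertible matrix
over $A$. Hence the patched module is free.
\end{proof}

\begin{remark}
The curve $B$ alone would not do. The multivalued form $t^{1/\ell}da/b$ has a
nonzero residue at the cusp, in accordance with the non-vanishing theorem of
Deligne and Mostow~\cite{dm}. After multiplication by $\omega/df$ this residue
becomes exact, and $\iota$ absorbs it.
\end{remark}

We now embed $U'$. Let $\Lambda(t)$ be the Taylor polynomial of degree $2e-1$ of
$\log t$ at $t=1$. The following \emph{special functions} belong to $A'$:
\begin{equation}\label{eq:special}
\tau Qt^ev,\qquad \tau Qt^{-e}v^{-1},\qquad \tau^{-cM}Qz_i^{M/w_i},\qquad
\tilde z_i:=\sum_{j=0}^{2e-1}\frac{\Lambda(t)^j}{\ell^j\,j!}\,\xi^j(z_i).
\end{equation}
We consider points of $U$ with values in a discretely valued extension of $\kk$.
The valuation $\ord$ is assumed either to be trivial on $\kk$, or to lie over a
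place outside a fixed finite set. We write $\varrho:=\min_i\ord(z_i)/w_i$.

\begin{lemma}\label{lem:tube}
At a point with $\ord\tau\geq0$, the special functions are all integral if and
only if
\begin{equation}\label{eq:tube}
x_-\ord\tau\leq\ord t\leq x_+\ord\tau,\qquad
\varrho\geq c\ord\tau-\frac{\ord Q}{M},\qquad \varrho\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell\ord v=\ord t+\ord\tau$. Moreover $\ord Q=-e|\ord t|$ if
$\ord t\neq0$, and $\ord Q=2e\ord(t-1)$ otherwise. So the first two functions give
the first condition, and the third family gives the second one. Assume that both
conditions hold. We have $\ord\xi^j(z_i)\geq w_i\varrho-j\delta$, where
\[
\delta:=m_0(h\ord\tau-d\varrho)\leq m_0\ord\tau+\frac{dm_0}{M}\ord Q .
\]

Suppose first that $\ord(t-1)>2m_0\ord\tau$. Then
$\delta<\ord(t-1)\leq\ord\Lambda(t)$, and therefore
$\ord(\tilde z_i-z_i)>w_i\varrho$ for all $i$. Hence
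$\min_i\ord(\tilde z_i)/w_i=\varrho$, and we are done.

Otherwise $\ord Q\leq4em_0\ord\tau$. Then $\varrho\geq(c-1)\ord\tau\geq0$ and
$\delta\leq2m_0\ord\tau$. Since $\ord\Lambda(t)\geq-2\ord\tau$, we also have
$\ord\tilde z_i\geq(c-1-4e(m_0+1))\ord\tau\geq0$.
\end{proof}

\begin{prop}\label{prop:equations}
There are polynomials $g_1,\dots,g_r\in\kk[\tau,x_1,\dots,x_L]$ which generate the
ideal of a closed embedding of $U'$ in $\{\tau\neq0\}\subset\mathbb{A}^{L+1}$,
with the following properties.
\begin{enumerate}[label=\rm(\arabic{enumi})]
\item Up to powers of $\tau$ we have $x_1=a$ and $x_2=b$. Moreover
$g_1=\tau^{2P\beta_0}\Delta(a,b)$ for some integer $\beta_0$.
\item\label{eq2} The map $(\tau,a,b,g_2,\dots,g_r)$ is smooth along $U'$.
\item\label{eq3} On the fibers of $\tau$, the form
$dx/(dg_1\wedge\dots\wedge dg_r)$ is a nonzero constant times
$\tau^\beta Q^{-1}\,dv\wedge\omega/df$, for some integer $\beta$.
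\item\label{eq4} At a point of $U$ with $\ord\tau\geq0$, the $x_j$ are all integral
if and only if \eqref{eq:tube} holds. They all have positive order if
$\ord\tau>0$, $\ord t=0$ and $d\varrho=h\ord\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose generators of $A'$ over $S:=R'[\tau^{\pm1}]$ which include the special
functions, and let $I$ be the ideal of relations. By Lemma~\ref{lem:pinch},
$I/I^2$ is stably free. After adding some generators equal to zero, it is free of
positive rank. Choose $g_2,\dots,g_{r-1}\in I$ giving a basis whose
Gelfand--Leray form over $S$ is $\theta$.

We now use a device of Mohan Kumar~\cite{mk}. By Nakayama's lemma there is
$\varepsilon\in I$ with $(1-\varepsilon)I\subset(g_2,\dots,g_{r-1})$. Add one more
generator $x_L$ equal to zero, and put $g_r:=\varepsilon+(1-\varepsilon)x_L$. Then
$(g_2,\dots,g_r)=(I,x_L)$, and the Gelfand--Leray form is unchanged up to sign.

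Under~\eqref{eq:tube}, the orders of $z_i$ and $v^{\pm1}$ are bounded below by a
fixed multiple of $\ord\tau$. So we can multiply $a$, $b$ and all non-special
generators by a power of $\tau$ such that their orders are at least $\ord\tau$.
The resulting functions, together with the special ones, are the $x_j$. Then
\ref{eq4} follows from Lemma~\ref{lem:tube} and its proof. Finally, we lift the
$g_i$ to polynomials and clear the powers of $\tau$ from the denominators.
Property~\ref{eq3} follows from $da/b=\ell\,dv/(vQ)$.
\end{proof}

\section{Poles without eigenvalues}\label{sec:poles}

With the equations of Proposition~\ref{prop:equations} and a large prime $k$, we
define polynomials in the variables $\tau,x_1,\dots,x_L,y_1,\dots,y_r$ by
\[
G:=\sum_{i=1}^r y_ig_i,\qquad W:=G+\tau^k .
\]
We also put
\[
\sigma_0:=\beta+h\Bigl(\frac{\nu}{d}-1\Bigr)+\frac1\ell,\qquad
s_1:=-r-\frac{\sigma_0+1}{k}.
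\]

\begin{thm}\label{thm:W}
Let $(Y,f,\omega)$ be an exact non-resonant cone, and let $k$ be a sufficiently
large prime.
\begin{enumerate}[label=\rm(\arabic{enumi})]
\item\label{W1} The number $\exp(2\pi i s_1)$ is not a monodromy eigenvalue of $W$
at any point.
\item\label{W2} For almost all $K$, if $c_K\neq0$, then $s_1$ is the real part of a
pole of a zeta function of $W$, with $\Phi$ the characteristic function of the
integral points.
\end{enumerate}
\end{thm}

This theorem does not depend on any conjecture. We postpone its proof to the last
section and draw the consequences first.

\begin{cor}\label{cor:pv}
Assume {\rm(M)} for all polynomials. Then the principal value of an exact
non-resonant cone vanishes for almost all $K$.
\end{cor}

\begin{proof}
Otherwise $W$ contradicts (M).
\end{proof}

\begin{proof}[Proof of Theorem{\rm~\ref{thm:main}}]
Suppose that $b_f(s_0)\neq0$. The cones of Examples~\ref{ex:a} and~\ref{ex:b} are
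non-resonant, and they are exact by Lemma~\ref{lem:root}. By
Corollary~\ref{cor:pv}, their principal values vanish for almost all $K$. In
case~\ref{main:a}, Lemma~\ref{lem:pv} and Proposition~\ref{igusa} show that there
is no pole with real part $s_0$.

In case~\ref{main:b}, the components $E_i$ with $\nu_i+s_0N_i=0$ are pairwise
disjoint. So a pole with real part $s_0$ is simple, and its residue is the sum of
their contributions. Each geometric component with a $K$-point corresponds to an
identification of $K$ with a completion of its field of constants. Thus all these
contributions vanish for almost all $K$.
\end{proof}

\begin{remark}
Denef and Jacobs~\cite{dj} related the vanishing of principal value integrals to
the vanishing of all the cohomology of a local system. In Corollary~\ref{cor:pv}
only one cohomology class is required to vanish.
\end{remark}

\begin{example}\label{ex:resonant}
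Condition~\ref{N1} cannot be dropped from Corollary~\ref{cor:pv}. Take
$Y=\mathbb{A}^2$, $f=z_1z_2(z_1+z_2)$ and $\omega=z_1^5z_2^5\,dz_1\wedge dz_2$. Then
$\nu/d=4$, condition~\ref{N2} holds, and $\lambda=1$ is an eigenvalue at the smooth
points of $f^{-1}(0)$. On $F$ the form $\omega/df$ is a constant times $u(1-u)\,du$,
where $u=z_1/(z_1+z_2)$, so the cone is exact. But the principal value of
$\int_K|u(1-u)|\,|du|$ is $\Gamma_K(2)^2\,\Gamma_K(-3)\neq0$, where
$\Gamma_K(s)=(1-q^{s-1})/(1-q^{-s})$.
\end{example}

\section{Proof of Theorem~\ref{thm:W}}\label{sec:proof}

Let $\lambda':=\exp(2\pi i\sigma_0)$. Since $h\equiv\ell\equiv1\bmod N$, we have
$\lambda'=\lambda\exp(2\pi i/\ell)$ and $(\lambda')^\ell=\lambda$. The order of
$\lambda'$ is divisible by $\ell$ and prime to $P$. The first two steps
prove~\ref{W1}, and the other three prove~\ref{W2}.

\begin{step}\label{step:nearby}
Let $\overline{U}$ be the closure of $U'$ in $\mathbb{A}^{L+1}$. At each point of
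$\overline{U}\cap\{\tau=0\}$, the virtual multiplicities of $(\lambda')^{\pm1}$ for
the function $\tau$ on $\overline{U}$ are zero.
\end{step}

\begin{proof}[Proof of Step{\rm~\ref{step:nearby}}]
The two multiplicities are equal, since the monodromy is defined over $\mathbb{Q}$.
As $U\to U'$ is a homeomorphism, we may compute them on any partial
compactification of $U$ which is proper over $\overline{U}$ and adds only points
with $\tau=0$.

Normalize $\ord\tau=1$. The pairs $(\ord t,\ord(t-1))$ form a tree, with a center
and three legs pointing to $t=0,\infty,1$. Over this tree, the
inequalities~\eqref{eq:tube} and $\varrho\leq h/d$ define a polyhedral complex
$\Pi$. The last inequality holds at every point of $U$. Since $e|x_\pm|/M<1/d$, the
complex consists of two quadrilaterals and one unbounded polygon, glued along an
edge. Its vertices are:
\begin{enumerate}[label=(\roman{enumi})]
\item\label{v1} four vertices with $\ord t=x_\pm$;
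\item\label{v2} the vertex over the center with $\varrho=c$;
\item\label{v3} the vertex with $\ord(t-1)=cM/2e$ and $\varrho=0$;
\item\label{v4} the vertex over the center with $\varrho=h/d$.
\end{enumerate}

Consider the torus with coordinates $(\rho,v,\tau)$, and read $\varrho$ as
$\ord\rho$. The divisor $t=1$ is a subtorus, transversal to the boundary of any
toric variety on which $t$ is a morphism to $\mathbb{P}^1$. So $\Pi$ defines a
toroidal partial compactification $T$ of the torus, whose added locus is
$\{\tau=0\}$. The function $\tau^h\rho^{-d}$ is regular on $T$. Let
\[
\tilde Z:=\{(z',y)\in(Y\setminus\{0\})\times T\mid f(z')=\tau^h\rho^{-d}\}.
\]
The group $\Gm$ acts properly on $\tilde Z$ preserving $z=\rho\cdot z'$, and the
part $\tau\neq0$ of the quotient is $U$. Let $Z$ be the normalization of the closure
of $U$ in this quotient. By Proposition~\ref{prop:equations}\ref{eq4} and the
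valuative criterion, $Z$ maps properly to $\overline{U}$.

Fix $(z',y)\in\tilde Z$ with $\tau(y)=0$. Take a Milnor ball around $z'$ and then a
much smaller neighborhood of $y$. The part $\tau\neq0$ of the latter has the homotopy
type of a real torus. Over it, $\tilde Z$ is a fibration whose fiber is the Milnor
fiber of $f$ at $z'$, which is contractible if $f(z')\neq0$. Let $\mathsf{T}$ be the
monodromy of this fiber, and twist by the rank one local system with monodromy
$(\lambda')^{-1}$ around $\tau=0$. A loop $\gamma$ then acts on the cohomology of the
fiber by
\[
(\lambda')^{-\gamma(\tau)}\,\mathsf{T}^{\,h\gamma(\tau)-d\gamma(\rho)},
\]
where $\gamma(\cdot)$ denotes the winding number. If this operator has no eigenvalue
$1$ for some $\gamma$, then the twisted cohomology vanishes. In that case the
$\lambda'$-part of $\psi_\tau\mathbb{C}$ vanishes at $(z',y)$, and at the
corresponding points of $Z$.

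The point $y$ lies in the stratum of a cell of $\Pi$, and each vertex of that cell
provides a loop. For a vertex~\ref{v1} we have $\ord v=(2e\pm1)/(2e\ell+1)$, and we
can take $\gamma(\tau)=M(2e\ell+1)$. This is prime to $\ell$, so the order of
$(\lambda')^{\gamma(\tau)}$ is divisible by $\ell$. The eigenvalues of $\mathsf{T}$
have orders dividing $N$, so there is no eigenvalue~$1$.

For the vertices~\ref{v2} and~\ref{v3} we can take $\gamma(\tau)=\ell$, with
$\gamma(\rho)=c\ell$ and $\gamma(\rho)=0$ respectively. The exponent of $\mathsf{T}$ is
then $\ell$ or $h\ell$, which is $1$ modulo $N$. So the operator has the same
eigenvalues as $\lambda^{-1}\mathsf{T}$, and~\ref{N1} excludes the eigenvalue $1$.

Only two cells are left: the vertex~\ref{v4}, and the half-line starting from it
along the leg $t=1$. Their strata together form a torus orbit, near which $T$ is
toric. By Proposition~\ref{prop:equations}\ref{eq4}, the corresponding part of $Z$ is
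mapped to the origin of $\mathbb{A}^{L+1}$. The action of $\Gm$ which rescales $v$
preserves $\tau$ and has no fixed point on that part. Hence the Euler characteristic
of the $\lambda'$-part of $\psi_\tau\mathbb{C}$ on it is zero.
\end{proof}

\begin{step}\label{step:eigen}
All critical points of $W$ lie in $\{\tau=G=0\}$. For $k\gg0$, the number
$\zeta:=\exp(2\pi i s_1)$ is not a monodromy eigenvalue of $W$.
\end{step}

\begin{proof}[Proof of Step{\rm~\ref{step:eigen}}]
At a critical point of $G$ or of $W$, all the $g_i$ vanish. If $\tau\neq0$ there, then
$\tau,a,b,g_2,\dots,g_r$ and the $y_i$ are part of a coordinate system, by
Proposition~\ref{prop:equations}\ref{eq2}. In these coordinates
\[
G=y_1\tau^{2P\beta_0}\Delta(a,b)+\sum_{i\geq2}y_ig_i .
\]
So $\partial W/\partial\tau=k\tau^{k-1}\neq0$ at such a point, which gives the first
assertion.

We also see that, over $\tau\neq0$, the sheaf $\varphi_G\mathbb{C}$ is up to a shift
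the pull-back of the vanishing cycles of $y\Delta(a,b)$, with $y=y_1\tau^{2P\beta_0}$.
At each point of $B\times\{0\}$, the Milnor fiber of $y\Delta$ has the homotopy type
of the local complement of $B$. As $B$ is unibranch, this is a homology circle, and
the monodromy is trivial. At the points with $a=b=0$ and $y\neq0$, the eigenvalues
are those of the cusp, which have order $2P$. Hence the part of $\varphi_G\mathbb{C}$
with eigenvalue $\mu=1$ is a shifted constant sheaf on $U'\times\{0\}$. The other
parts have $\mu$ of order $2P$.

These other parts live on $\{t=1\}\times\{y_1\neq0,\ y_2=\dots=y_r=0\}$. Since the
exponent $2P\beta_0$ is divisible by $2P$, they are pulled back from the $y_1$-line.
The closure of $\{t=1\}$ in $\overline{U}$ has the same normalization as
$\{f(z)=v^{h\ell}\}\subset Y\times\mathbb{A}^1$, where $\tau=v^\ell$. So for
$\mu\neq1$ each eigenvalue $\eta$ of $\tau$ satisfies $\eta^{\ell N}=1$.

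We apply Proposition~\ref{glm}, noting that $\zeta^k=(\lambda')^{-1}$. The pairs with
$\mu=1$ contribute nothing to the virtual multiplicity of $\zeta$, by
Step~\ref{step:nearby}. For $\mu\neq1$ and $k\neq P$, the order of $\mu^k\eta$ is
divisible by $P$, so $\mu^k\eta\neq\zeta^k$. Finally, $\zeta\neq1$ and $\zeta\to1$ as
$k\to\infty$, so $\zeta$ is not one of the finitely many eigenvalues of $G$. Thus the
virtual multiplicity of $\zeta$ for $W$ is zero everywhere, and we conclude by
Proposition~\ref{denef}.
\end{proof}

We turn to the poles. We discard finitely many places, and we call a constant or a
finite set \emph{uniform} if it depends neither on $K$ nor on $k$. For
$\tau\in\OO_K\setminus\{0\}$, let $I(m,\tau)$ be the volume of
\[
\{x\in\OO_K^L\mid\ord g_i(\tau,x)\geq m\text{ for all }i\}.
\]
For $v\in K^*$, let $\Theta(v,\tau)$ be the volume for $|\omega/df|$ of the set of
$z\in Y(K)$ with $f(z)=\tau^h$ which satisfy~\eqref{eq:tube}. We put
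$\kappa:=\frac12-\frac1P>0$.

\begin{step}\label{step:hensel}
There is a uniform integer $C$ such that, for $m\geq C\max(1,\ord\tau)$,
\[
I(m,\tau)=q^{-mr}\,V(\tau)+q^{-m(r-\kappa)}\,V_m(\tau),
\]
where $V_m$ is periodic in $m$. The functions $V$ and $V_m$ are invariant under
multiplication of $\tau$ by $(\OO_K^*)^{d\ell}$. For small $\tau$ they are finite, with
exponents in a uniform finite set. If $\ell\nmid\ord\tau$, then
\begin{equation}\label{eq:V}
V(\tau)=|\tau|^\beta\int_{K^*}\Theta(v,\tau)\,|Q|^{-1}\,|dv| .
\end{equation}
\end{step}

\begin{proof}[Proof of Step{\rm~\ref{step:hensel}}]
Put $j=\max(1,\ord\tau)$. By Proposition~\ref{prop:equations}\ref{eq2}, a power of $\tau$
lies in the ideal generated by the $g_i$ and the maximal minors of
$(\partial g_i/\partial x_l)_{i\geq2,\,l\geq3}$. So Hensel's lemma applies to
$g_2,\dots,g_r$, with a loss of precision bounded by a uniform multiple of $j$. For
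$m\geq Cj$ it gives
\[
I(m,\tau)=q^{-m(r-1)}\int_{\ord g_1\geq m}\hat\Theta(a,b,\tau)\,|dx_1\,dx_2| .
\]
Here $\hat\Theta$ is the Gelfand--Leray volume of the integral points of the fiber of
$g_2=\dots=g_r=0$ over $(a,b,\tau)$. It is constant on the balls of radius $q^{-C_1j}$
around the points of $B(K)$, for a uniform $C_1$. On $B(K)$ it is a fixed power of
$|\tau|$ times $\sum_{v^\ell=t\tau}|v|\,\Theta(v,\tau)$.

Consider the box $\ord a\geq2C_1j$, $\ord b\geq PC_1j$ around the cusp. The function
$\hat\Theta$ is constant on it, and $\Delta$ is analytically equivalent there to
$b^2-4a^P$. Decompose the box into weighted homogeneous shells. For $m'$ larger than a
uniform multiple of $j$, the set $\ord\Delta\geq m'$ in the box has volume
\[
c_1\,q^{(P-2)C_1j}\,q^{-m'}+c_2(m')\,q^{-m'(1-\kappa)},
\]
where $c_2$ has period $2P$. The second term produces $V_m$, and the first one is a
summand of $V$.

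Outside the box, Hensel's lemma applies to $g_1$ too, after enlarging $C$. By
Proposition~\ref{prop:equations}\ref{eq3} and~\ref{eq4}, the other summand of $V$ is the
right-hand side of~\eqref{eq:V}, restricted to $\ord(t-1)<C_1j$. If
$\ell\nmid\ord\tau$, then $\ord t\neq0$ for all $v\in K^*$. So the box contributes
nothing, and we get~\eqref{eq:V}.

The invariance follows by rescaling $z$ and $v$ by units. For the finiteness, let
$\Phi_\varrho$ be the characteristic function of $\{\ord z_i\geq w_i\varrho\text{ for all
}i\}$. When the first condition in~\eqref{eq:tube} holds, we have
\begin{equation}\label{eq:Theta}
\Theta(v,\tau)=D_{\Phi_\varrho}(\tau^h),\qquad
\varrho=\max\Bigl(0,\,c\ord\tau-\frac{\ord Q}{M}\Bigr)\in\frac1M\mathbb{Z},
\end{equation}
and otherwise $\Theta=0$. By~\eqref{eq:scaling}, this reduces to finitely many test
functions, evaluated at $\varpi^{-d\lfloor\varrho\rfloor}\tau^h$. The order of this
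element is at least $(1-d/M)\ord\tau$, so for small $\tau$ we may use their expansions
with exponents in $\mathcal{E}$. The integral is then a sum of geometric progressions
in $\ord v$ or $\ord(t-1)$, with quasi-polynomial coefficients, whose endpoints are
uniform rational multiples of $\ord\tau$. This proves the assertion.
\end{proof}

\begin{step}\label{step:exponent}
If $c_K\neq0$, then $\sigma_0$ is an exponent of $V$.
\end{step}

\begin{proof}[Proof of Step{\rm~\ref{step:exponent}}]
It is enough to consider the $\tau$ with $\ell\nmid\ord\tau$, and to use~\eqref{eq:V}.
Write $\ord t=x\ord\tau$, so that $x_-\leq x\leq x_+$ and $|Q|^{-1}=|\tau|^{e|x|}$.
By~\eqref{eq:Theta} and~\eqref{eq:scaling}, the terms with exponent
$\sigma\in\mathcal{E}$ contribute to the integral over a shell $\{\ord v=\text{constant}\}$
a quantity of size
\[
|\tau|^{\sigma_0+\epsilon(\sigma,x)},
\]
up to quasi-polynomial factors, where $\epsilon$ is as in~\eqref{eq:epsilon}. This
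exponent is affine in $x$ on $[x_-,0]$ and on $[0,x_+]$. After summation, only its values
at $x_-$, $0$ and $x_+$ occur. By the choice of $M$, it equals $\sigma_0$ at one of these
points only for $x=0$ and $\sigma=\nu/d$.

By Lemma~\ref{lem:pv}, the term of $\Theta$ with $\sigma=\nu/d$ is
$c_K(\tau^h)|\tau|^{h(\nu/d-1)}$, which does not depend on $v$. Also
$c_K(\tau^h)=c_K(\tau)$, since $h\equiv1\bmod d$. So the part of $V$ with exponent
$\sigma_0$ is
\[
c_K(\tau)\,|\tau|^{\sigma_0-1/\ell}\int_{K^*}\min\bigl(|t|,|t|^{-1}\bigr)^e\,|dv| .
\]
The integral converges. It equals $|\tau|^{1/\ell}$ times a positive periodic function
of $\ord\tau$. As $\ell\nmid d$, each class of $K^*/(K^*)^d$ contains arbitrarily small
$\tau$ with $\ell\nmid\ord\tau$. Hence this part is nonzero.
\end{proof}

\begin{step}\label{step:pole}
If the prime $k$ exceeds a uniform bound and $c_K\neq0$, then $s_1$ is an exponent of
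\[
E(u):=\int_{\OO_K^{1+L+r}}\Psi(uW)\,|d\tau\,dx\,dy|,\qquad |u|\to\infty .
\]
\end{step}

\begin{proof}[Proof of Step{\rm~\ref{step:pole}}]
Let $|u|=q^m$ and $k\geq C$. Integrating over $y$ first, we get
\[
E(u)=\int_{\OO_K}\Psi(u\tau^k)\,I(m,\tau)\,|d\tau| .
\]
On the region $C\ord\tau\geq m$ the character is trivial. This region contributes the
volume of the set where the ideal $(g_1,\dots,g_r,\tau^C)$ has order at least $m$. By a
log resolution of that ideal, its exponents lie in a uniform finite set.

On the other region we use Step~\ref{step:hensel}. Each fixed shell
$\{\ord\tau=\text{constant}\}$ contributes zero for large $u$, because $V$ and $V_m$ are
locally constant. So we may replace them by their expansions. The integral of a term
$\chi(\tau)|\tau|^\sigma$ is then the sum of two parts. The first one comes from the
endpoint $\ord\tau=m/C$, and its exponent is uniform. The second one is the regularized
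integral over $K$, which is
\begin{equation}\label{eq:tate}
\int_K\Psi(u\tau^k)\chi(\tau)|\tau|^\sigma|d\tau|=
\sum_{\chi_1^k=\chi}\gamma(\chi_1)\,\chi_1(u)^{-1}\,|u|^{-(\sigma+1)/k}.
\end{equation}
Here $\gamma(\chi_1)$ is a nonzero constant times Tate's gamma factor of
$\chi_1|\cdot|^{(\sigma+1)/k}$. It is finite and nonzero unless $(\sigma+1)/k$ is $0$ or
$1$. Powers of $\ord\tau$ are obtained by differentiating in $\sigma$, and the case
$\sigma=-1$ by a limit.

Thus the exponents of $E$ lie in a uniform finite set, or they have one of the forms
$-r-(\sigma+1)/k$ and $-r+\kappa-(\sigma+1)/k$, with $\sigma$ in a uniform finite set.
We have $\sigma_0\notin\mathbb{Z}$. So for $k$ beyond a uniform bound, only the terms of
$V$ with exponent $\sigma_0$ contribute to the exponent $s_1$. Such terms exist by
Step~\ref{step:exponent}.

Their characters have order dividing $d\ell$ on $\OO_K^*$. Hence they are trivial on the
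$k$-th roots of unity, and the sums in~\eqref{eq:tate} are not empty. Distinct characters
$\chi$ give disjoint sets of characters $\chi_1$. Therefore the terms with the highest
power of $\ord\tau$ give a nonzero term of $E$ with exponent $s_1$.
\end{proof}

By Step~\ref{step:eigen}, the polynomial $W$ has no nonzero critical value. So
Step~\ref{step:pole} and Proposition~\ref{igusa}\ref{igusa2} give~\ref{W2}, and the proof
of Theorem~\ref{thm:W} is complete.

\end{document}
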